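# The $\Box_b$ heat kernel without the wave equation or singular integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Street's pointwise estimates for the $\Box_b$ heat kernel on the boundary of a pseudoconvex domain of finite type in $\mathbb C^2$, including the precise Gaussian and polynomial factors. We estimate a high time derivative of the kernel by local $L^2$ methods and then integrate in time. The proof uses neither the wave equation nor the theory of NIS operators. The pointwise estimates for the Szegő kernel, previously an input, come out as a corollary.

## 1. The result

Let $M$ be the boundary of a smooth bounded pseudoconvex domain of finite type $m$ in $\mathbb C^2$, equipped with a smooth positive measure. Identify $\bar\partial_b$ with $Z=X_1+iX_2$. The real vector fields $X_1,X_2$ are pointwise independent, and their commutators of length at most $m$ span $TM$. Pseudoconvexity means that there is a frame $X_1,X_2,T$ in which the $T$-component of $[X_1,X_2]$ is nonnegative.

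Let $\rho(x,y)$ be the infimum of the times needed to join $x$ to $y$ with velocity $c_1X_1+c_2X_2$, where $c_1^2+c_2^2\le1$. Let $B(x,r)$ be the open $\rho$-ball and $V(x,r)$ its volume. Let $Q$ be any exponent such that $V(x,R)\le C(R/r)^QV(x,r)$ for $r\le R$. Write $D^\alpha$ for a product of $|\alpha|$ of the fields $X_1,X_2$.

Put $\Box=\Box_b=Z^*Z$, and let $\Pi$ be the Szegő projection onto $\ker\Box$. Let $h_t$ and $\tilde h_t$ be the Schwartz kernels of $e^{-t\Box}$ and $(1-\Pi)e^{-t\Box}$.

**Theorem.** *The kernel $\tilde h$ is smooth on $(0,\infty)\times M\times M$, and $h$ is smooth where $x\ne y$. Write $\partial=D_x^\alpha D_y^\beta\partial_t^j$, $n=|\alpha|+|\beta|+2j$ and $\rho=\rho(x,y)$. Then, with $C=C(\alpha,\beta,j)$,*

$$|\partial\tilde h_t(x,y)|\le C\,\frac{(\rho\vee\sqrt t)^{-n}}{V(x,\rho\vee\sqrt t)}\qquad(t>0),\tag{1}$$

$$|\partial h_t(x,y)|\le C\,\frac{\rho^{-n}}{V(x,\rho)}\qquad(t>0,\ x\neq y),\tag{2}$$

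$$|\partial h_t(x,y)|\le \frac{C}{V(x,\rho)}\Big(\frac\rho t\Big)^{n}\Big(\frac{\rho^2}{t}\Big)^{Q-\frac12}e^{-\rho^2/4t}\qquad(0<t\le\rho^2).\tag{3}$$

This is the main theorem of Street [St1, Theorem 2.4 of the arXiv version]. He states (3) with $e^{-\rho^2/4\kappa^2t}$ for $t<\rho^2/\kappa^2$, where $\kappa$ bounds the propagation speed of $\cos(t\sqrt\Box)$. Every such $\kappa$ is at least $1$ (Section 6), so the statement above contains his. We do not treat the multiplier theorems of [St1].

### Previous work

Nagel and Stein [NS] proved (1) and (2), with rapid decay in place of (3). Unpublished work of Müller and Nagel, reported in [St1], gave Gaussian decay with an unspecified constant. Boggess and Raich [BR] obtained such decay on polynomial models.

Street's proof is the simplest I know, and the only one I know that gives (3). It rests on three ingredients:

1. The theorems that $\Pi$ and the relative inverse of $\Box$ are non-isotropic smoothing (NIS) operators, together with the calculus of such operators [NRSW, CNS].
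2. Finite propagation speed, taken from Melrose [Me] or proved using a regularized distance.
3. Sikora's estimates for powers of resolvents and for Fourier transforms of truncated Gaussians [Si].

Two other general methods do not give the theorem. The Phragmén–Lindelöf method of Coulhon and Sikora [CS] needs on-diagonal bounds as input and loses the factor $\sqrt t/\rho$. The method of [St2] needs hypoelliptic estimates for the heat operator. These fail here, because nonsmooth CR functions are stationary solutions.

### What is new

The proof below uses none of ingredients 1–3. It quotes only the classical facts in Section 2, which already underlie ingredient 1.

The point is that for large $k$, the operator $\Box^ke^{-t\Box}$ obeys an ordinary *local* interior estimate, although $e^{-t\Box}$ does not. Its kernel is therefore controlled by $L^2$ norms on small balls, and one integration by parts gives the sharp decay of those norms. Up to sign, $h$ and $\tilde h$ are both $k$-fold time primitives of this kernel. The first vanishes off the diagonal at $t=0$, and the second vanishes at $t=\infty$. Thus $\Pi$ never has to be estimated separately.

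The proof also shows that (3) does not require $\bar\partial_b$ to have closed range.

### Sources of ideas

The exponential weights in Lemma 1 follow Combes–Thomas [CT] and Agmon [Ag]. Cheeger, Gromov and Taylor [CGT] obtained $L^2$ bounds of this kind from the wave equation and combined them with interior regularity. Lemma 2 is a version of Kohn's estimate [K2], which Christ [Ch] used after rescaling. Deriving heat kernel bounds from non-sharp subelliptic estimates at every scale goes back to [JS]. The radius $t/\rho$ appears in [Si], and recovering $h$ from its time derivatives is used in [NS, BR].

## 2. Classical facts

Constants in $\lesssim$ never depend on the points, radii, times or functions being estimated. We write $\|\cdot\|$ for the $L^2$ norm or operator norm, and put $r_0=\operatorname{diam}M$.

**(A) Scaling** (Nagel–Stein–Wainger [NSW]; see [SS, §7.1] for this formulation). For $r\le r_0$, the volume $V(x,r)$ is uniformly comparable to a polynomial in $r$ of bounded degree, with nonnegative coefficients and no constant term. Hence an exponent $Q$ exists, and

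$$V(x,r)\lesssim(1+R)\frac rR\,V(x,R)\qquad(0<r\le R).\tag{4}$$

Let $U$ be the unit ball of $\mathbb R^3$. For $x\in M$ and $0<r\le r_0$, there is a diffeomorphism $\Phi$ of $U$ onto an open subset of $B(x,r)$, with $\Phi(0)=x$, such that uniformly in $x$ and $r$:

- the Jacobian of $\Phi$ is comparable to $V(x,r)$;
- the pullbacks $Y_j=\Phi^*(rX_j)$ are bounded in every $C^l(U)$;
- at each point, three of the commutators $Y_I$ of length at most $m$ have $|\det|\gtrsim1$.

In particular, each coordinate derivative is a combination of the $Y_I$ with coefficients bounded in every $C^l(U)$.

**(B) Closed range** ([BS], [K3]). The operator $Z$ has closed range in $L^2(M)$.

**(C) The standard calculus of pseudodifferential operators** on $\mathbb R^3$ [Hö, §18.1]. This includes the sharp Gårding inequality: if $R$ has order $2s+1$ and its symbol is nonnegative modulo symbols of order $2s$, then $\operatorname{Re}\langle Ru,u\rangle\ge-C\|u\|_{H^s}^2$. Each constant in the calculus depends on finitely many symbol seminorms.

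We work with the first order operator

$$P=\begin{pmatrix}0&Z^*\\ Z&0\end{pmatrix}\quad\text{on }L^2(M;\mathbb C^2),\qquad P^2=\begin{pmatrix}\Box&0\\0&ZZ^*\end{pmatrix}.$$

By Friedrichs' mollifier lemma, $P$ is self-adjoint on $\{u\in L^2:Pu\in L^2\}$, and smooth functions form a core. By (B), $P$ has closed range. So for some $c>0$,

$$\|e^{-tP^2}g\|\le e^{-ct}\|g\|\qquad(g\perp\ker P).\tag{5}$$

## 3. Sharp decay in $L^2$

**Lemma 1.** *Let $E,F\subset M$ be open sets at distance $d$. For all $a,t>0$ and all integers $l\ge0$,*

$$\|1_FP^le^{-tP^2}1_E\|\le C_l\,(a+t^{-1/2})^l\,\frac{e^{ta^2-ad}}{a\sqrt t}.$$

*Proof.* Let $w=\exp\big(2a\min(\rho(\cdot,E),d)\big)$. Then $w=1$ on $E$ and $w=e^{2ad}$ on $F$. For each constant unit vector $(c_1,c_2)$, the flow of $c_1X_1+c_2X_2$ has $\rho$-speed at most $1$. Difference quotients along these flows give $|Zw|\le2aw$ almost everywhere. Also $Zw=0$ on $F$.

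The commutator $[P,w]$ is multiplication by the off-diagonal matrix with entries $Zw$ and $-\overline{Zw}$. In particular, $w$ preserves the domain of $P$.

Let $f$ vanish outside $E$, and put $u=(P-\zeta)^{-1}f$ with $|\operatorname{Im}\zeta|=a$. Then $\|u\|\le\|f\|/a$. Take imaginary parts in $\langle(P-\zeta)u,wu\rangle=\langle f,u\rangle$ to get

$$a\int_Mw|u|^2\le\tfrac12|\langle[P,w]u,u\rangle|+\|f\|\|u\|\le a\int_{M\setminus F}w|u|^2+\frac{\|f\|^2}{a}.$$

The integrals over $M\setminus F$ cancel, leaving

$$\|1_F(P-\zeta)^{-1}1_E\|\le e^{-ad}/a.$$

Insert this in Cauchy's formula over the boundary of the strip $|\operatorname{Im}\zeta|<a$,

$$P^le^{-tP^2}=\frac1{2\pi i}\oint\zeta^le^{-t\zeta^2}(\zeta-P)^{-1}\,d\zeta .$$

With $\zeta=b\pm ia$, the norm in the lemma is at most

$$\frac{e^{ta^2-ad}}{\pi a}\int_{\mathbb R}(a+|b|)^le^{-tb^2}\,db,$$

which gives the stated bound. ∎

## 4. The interior estimate

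Fix a chart $\Phi$ from (A). In it, $rP$ becomes

$$\mathcal P=\begin{pmatrix}0&W_-\\W_+&0\end{pmatrix},\qquad W_+=Y_1+iY_2,\qquad W_-=-(Y_1-iY_2)+r\,\omega\circ\Phi,$$

for a fixed $\omega\in C^\infty(M)$. All $Y$-derivatives of $\omega\circ\Phi$ are bounded, so it is bounded in every $C^l(U)$.

The fields $Y_1,Y_2$ are uniformly independent. To see this, expand the commutators of $X_1,X_2$ in the frame $X_1,X_2,T$. Each $Y_I$ is then a bounded combination of $Y_1,Y_2$ plus a vector parallel to $\Phi^*T$, and that vector is bounded because $Y_I$ is. Hence every determinant of three $Y_I$ is $O(|Y_1\times Y_2|)$, and (A) gives $|Y_1\times Y_2|\gtrsim1$.

Put $Y_3=\pm Y_1\times Y_2$. With the appropriate sign, pseudoconvexity gives

$$[Y_1,Y_2]=\lambda Y_3+b_1Y_1+b_2Y_2,\qquad\lambda\ge0,\tag{6}$$

with coefficients bounded in every $C^l(U)$.

**Lemma 2.** *Let $\varepsilon=2^{-m}$ and $s\ge0$, and let $U''\Subset U'\Subset U$ be balls. Whenever the right side is finite,*

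$$\|\mathcal Pv\|_{H^{s+\varepsilon}(U'')}\lesssim\|v\|_{H^s(U')}+\|\mathcal Pv\|_{H^s(U')}+\|\mathcal P^2v\|_{H^s(U')},$$

*uniformly in $x$ and $r$.*

*Proof.* Cut off all coefficients outside a neighborhood of $\overline{U'}$. Write $\Lambda=(1-\Delta)^{1/2}$, $\|f\|_s=\|\Lambda^sf\|$ and $\|Yf\|^2=\|Y_1f\|^2+\|Y_2f\|^2$.

*Step 1: Hörmander's inequality.* For $f\in C_c^\infty(U')$,

$$\|f\|_{2\varepsilon}\lesssim\|Yf\|+\|f\|.\tag{7}$$

We recall Kohn's proof [K1] to make the uniformity clear. Suppose a commutator $L$ satisfies $\|Lf\|_{\sigma-1}\lesssim\|Yf\|+\|f\|$ with $0<\sigma\le1$. This holds for $L=Y_1,Y_2$ with $\sigma=1$. The operator $J=\Lambda^{\sigma-2}[Y_j,L]$ has order $\sigma-1$. Commuting $J$ past $Y_j^*$ and $L^*$ gives

$$\|[Y_j,L]f\|_{\sigma/2-1}^2=\langle Lf,Y_j^*Jf\rangle-\langle Y_jf,L^*Jf\rangle\lesssim(\|Yf\|+\|f\|)^2 .$$

By induction, $\|Y_If\|_{2\varepsilon-1}\lesssim\|Yf\|+\|f\|$ for all commutators of length at most $m$. Now (A) gives (7).

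*Step 2: each of $W_\pm$ is subelliptic on half of phase space.* Let $\eta_j$ be the symbol of $-iY_j$, so that $|\eta|\approx|\xi|$. Put $\mu=(1+\eta_1^2+\eta_2^2)^{1/2}$ and

$$\Gamma_\pm=\{\pm\eta_3\ge-\mu\}\subset U'\times\mathbb R^3 .$$

Fix $\chi\in C_c^\infty(U')$ equal to $1$ on $U''$. Let $A$ be an operator of order $s$ with a smooth kernel supported in $(\operatorname{supp}\chi)^2$. Suppose that its symbol, modulo order $s-1$, is supported in $\Gamma_\pm$. We claim that

$$\|Au\|_{2\varepsilon}\lesssim S:=\|u\|_{H^s(U')}+\|W_\pm u\|_{H^s(U')}.\tag{8}$$

The constant depends on $A$ only through these symbol bounds of orders $s$ and $s-1$.

Put $f=Au\in C_c^\infty(U')$. Since $[W_\pm,A]$ has order $s$, we have $\|f\|+\|W_\pm f\|\lesssim S$. Integration by parts and (6) give

$$\|(Y_1\pm iY_2)f\|^2=\|Yf\|^2+\operatorname{Re}\langle\mp i\lambda Y_3f,f\rangle+O(\|f\|\|Yf\|).\tag{9}$$

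At each point of $\Gamma_\pm$, either $\pm\eta_3\ge0$ or $|\eta_3|\le\mu\approx\langle\xi\rangle$. Therefore $\pm\lambda\eta_3+C\mu^2/\langle\xi\rangle\ge0$ on $\Gamma_\pm$ for a suitable $C$. Modulo order $0$, this is the symbol of

$$R=\mp i\lambda Y_3+C\,(Y_1^*\Lambda^{-1}Y_1+Y_2^*\Lambda^{-1}Y_2).$$

Sharp Gårding, applied to $A^*RA$, gives $\operatorname{Re}\langle Rf,f\rangle\ge-C'S^2$. The second term of $R$ contributes only $O(\|f\|\|Yf\|)$. So (9) yields $\|Yf\|^2\lesssim S^2+S\|Yf\|$. Thus $\|Yf\|\lesssim S$, and (7) proves (8).

*Step 3: combining the halves.* The two components of $\mathcal Pv$ are treated in the same way, with the signs exchanged. So let $v$ now be scalar, put $u=W_-v$, and let $S$ be the sum of the $H^s(U')$ norms of $v$, $u$ and $W_+u$.

Choose a smooth function $\psi$ on $\mathbb R$ that vanishes on $(-\infty,-1]$ and satisfies $\psi(\tau)+\psi(-\tau)=1$. For $0<\delta\le1$ set

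$$A_\pm=\operatorname{Op}\!\big(\chi\,\psi(\pm\eta_3/\mu)\,\langle\xi\rangle^se^{-\delta|\xi|^2}\big)\,\chi .$$

Uniformly in $\delta$, (8) applies to $A_+$ with the plus sign, and to $A_-$ and $[A_-,W_-]$ with the minus sign. Hence

$$\|A_+u\|_{2\varepsilon}+\|A_-v\|_{2\varepsilon}+\|[A_-,W_-]v\|_{2\varepsilon}\lesssim S.$$

It remains to estimate $g=A_-u=W_-A_-v+[A_-,W_-]v$. Since $W_-^*-W_+$ has order $0$, we have $\|g\|+\|W_-^*g\|\lesssim S$. Therefore

$$\|g\|_\varepsilon^2=\langle\Lambda^{2\varepsilon}A_-v,W_-^*g\rangle+\big\langle[\Lambda^{2\varepsilon},W_-]A_-v+\Lambda^{2\varepsilon}[A_-,W_-]v,\ g\big\rangle\lesssim S^2.$$

Finally, $A_++A_-=\Lambda^se^{\delta\Delta}\chi^2+[\chi,\Lambda^se^{\delta\Delta}]\chi$, and the last term has order $s-1$. Letting $\delta\to0$ gives $\|\chi^2u\|_{s+\varepsilon}\lesssim S$. ∎

**Corollary 3.** *Suppose $k\varepsilon>N+3$ and $v\in\bigcap_l\operatorname{Dom}P^l$. Then $P^kv\in C^{N+1}(M)$. For $|\alpha|\le N$ and $0<r\le r_0$,*

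$$|D^\alpha P^kv(x)|\lesssim\frac{r^{-|\alpha|-k}}{V(x,r)^{1/2}}\sum_{l=0}^{2k}\|(rP)^lv\|_{L^2(B(x,r))}.\tag{10}$$

*Proof.* Let $v_l=\mathcal P^l(v\circ\Phi)$. By Lemma 2, the $L^2(U)$ norms of $v_0,\dots,v_{2k}$ control the $H^\varepsilon$ norms of $v_1,\dots,v_{2k-1}$ on a smaller ball. After $k$ such steps they control $v_k$ in $H^{k\varepsilon}\subset C^{N+1}$ near $0$. Changing variables back gives (10). ∎

## 5. Proof of the theorem

Fix $N\ge|\alpha|,|\beta|,j$ and an integer $k$ with $k\varepsilon>N+3$. Let $K_t$ be the kernel of $\Box^ke^{-t\Box}$. Put $p=k-j\ge1$ and $\nu=|\alpha|+|\beta|+2k=n+2p$.

For $s>0$, let $T_sf=(P^ke^{-sP^2}f)_1$, where the subscript denotes the first component. By Corollary 3 and the closed graph theorem, $T_s$ is bounded from $L^2$ to $C^{N+1}(M)$. Hence $T_sf(x)=\langle f,g_x\rangle$, where $x\mapsto g_x$ is a $C^N$ map into $(\ker P)^\perp$ that depends on $s$. Since $\Box^ke^{-t\Box}=T_se^{-(t-2s)P^2}T_s^*$,

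$$D_x^\alpha D_y^\beta K_t(x,y)=\big\langle e^{-(t-2s)P^2}D^\beta g_y,\ D^\alpha g_x\big\rangle\qquad(t\ge2s).\tag{11}$$

In particular, these derivatives are continuous on $(0,\infty)\times M\times M$.

**A bound for all times.** Take $r=\min(\sqrt t/2,r_0)$ and $s=r^2$. By (10) and the spectral theorem, $\|D^\alpha g_x\|\lesssim r^{-|\alpha|-k}V(x,r)^{-1/2}$. Insert this and (5) into (11). Since $\sqrt t/r\lesssim1+\sqrt t$, we may replace $r$ by $\sqrt t$ after decreasing $c$. This gives

$$|D_x^\alpha D_y^\beta K_t(x,y)|\lesssim\frac{e^{-ct}\,t^{-\nu/2}}{\sqrt{V(x,\sqrt t)\,V(y,\sqrt t)}}.\tag{12}$$

**A bound for $t\le\rho^2$.** Take $r=t/\rho\le\rho$ and $s=t/2$. The expression (11) equals $D^\alpha(P^kv)_1(x)$, where $v=e^{-sP^2}D^\beta g_y$. Apply (10) at $x$. To bound the resulting norms, test against $f$ supported in $B(x,r)$:

$$\langle f,(rP)^lv\rangle=D^\beta\big(P^k(rP)^le^{-tP^2}f\big)_1(y).$$

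Applying (10) at $y$ now gives

$$|D_x^\alpha D_y^\beta K_t(x,y)|\lesssim\frac{r^{-\nu}}{\sqrt{V(x,r)V(y,r)}}\ \max_{l\le4k}\big\|1_{B(y,r)}(rP)^le^{-tP^2}1_{B(x,r)}\big\|.$$

Use Lemma 1 with $a=\rho/2t=1/(2r)$ and $d\ge\rho-2r$. Then $r(a+t^{-1/2})\le3/2$ and $ta^2-ad\le1-\rho^2/4t$. So the maximum is $\lesssim(\sqrt t/\rho)\,e^{-\rho^2/4t}$.

Since $B(x,\rho)\subset B(y,2\rho)$, both volumes are $\gtrsim(r/\rho)^QV(x,\rho)$. Thus

$$|D_x^\alpha D_y^\beta K_t(x,y)|\lesssim\frac1{V(x,\rho)}\Big(\frac\rho t\Big)^\nu\Big(\frac{\rho^2}t\Big)^{Q-\frac12}e^{-\rho^2/4t}\qquad(t\le\rho^2).\tag{13}$$

**Integration in time.** We have

$$\partial_t^j\tilde h_t=(-1)^j\int_t^\infty\frac{(\tau-t)^{p-1}}{(p-1)!}\,K_\tau\,d\tau,\tag{14}$$

$$\partial_t^jh_t=(-1)^k\int_0^t\frac{(t-\tau)^{p-1}}{(p-1)!}\,K_\tau\,d\tau\qquad(x\ne y).\tag{15}$$

Identity (14) follows from the spectral theorem. Identity (15) is Taylor's formula for $\langle e^{-t\Box}f_1,f_2\rangle$, where $f_1,f_2$ are smooth with disjoint supports. All derivatives of this function vanish at $t=0$, because $\Box$ is a differential operator.

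By (12) and (13), both integrals converge locally uniformly after applying $D_x^\alpha D_y^\beta$. Since $N$ is arbitrary and the commutators of $X_1,X_2$ span $TM$, the smoothness assertions follow.

Suppose $t\ge\rho^2$. For $\tau\ge t$ we have $V(y,\sqrt\tau)\approx V(x,\sqrt\tau)$, and (4) gives

$$\frac{e^{-c\tau}}{V(x,\sqrt\tau)}\lesssim\frac{\sqrt{t/\tau}}{V(x,\sqrt t)}.$$

By (12) and (14),

$$|\partial\tilde h_t(x,y)|\lesssim\frac1{V(x,\sqrt t)}\int_t^\infty\tau^{-1-n/2}\sqrt{t/\tau}\,d\tau\lesssim\frac{t^{-n/2}}{V(x,\sqrt t)}.$$

This is (1) for $t\ge\rho^2$.

Suppose $t\le\rho^2$, and put $q=\nu+Q-\frac12$. The substitution $\tau=t/(1+\sigma)$ gives

$$\begin{aligned}\int_0^t(t-\tau)^{p-1}\tau^{-q}e^{-\rho^2/4\tau}\,d\tau&=t^{p-q}e^{-\rho^2/4t}\int_0^\infty\sigma^{p-1}(1+\sigma)^{q-p-1}e^{-\sigma\rho^2/4t}\,d\sigma\\&\lesssim(t/\rho)^{2p}\,t^{-q}e^{-\rho^2/4t}.\end{aligned}$$

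So the integration in (15) multiplies the bound (13) by $(t/\rho)^{2p}$. Since $\nu-2p=n$, this proves (3).

**The remaining ranges.** The Szegő kernel $K_\Pi=h_t-\tilde h_t$ does not depend on $t$. At $t=\rho^2$ both bounds just proved apply, so

$$|D_x^\alpha D_y^\beta K_\Pi(x,y)|\lesssim\frac{\rho^{-|\alpha|-|\beta|}}{V(x,\rho)}.\tag{16}$$

For $t\le\rho^2$, (3) implies (2), and then $\tilde h_t=h_t-K_\Pi$ gives (1). For $t\ge\rho^2$, (1) and $h_t=\tilde h_t+K_\Pi$ give (2). ∎

## 6. Remarks

**By-products.** Inequality (16) is the pointwise Szegő kernel estimate of [Ch, NRSW].

Fact (B) was not used in (13) or (15). Hence (3) holds on any closed connected three-manifold with a frame $X_1,X_2,T$ satisfying the bracket and sign conditions of Section 1. This includes the Rossi spheres, on which $\bar\partial_b$ does not have closed range (see [ABRZ]).

**Street's constant satisfies $\kappa\ge1$.** This fact serves only to compare the two statements of the theorem. Suppose that the kernel of $C_s=\cos(s\sqrt\Box)$ is supported in $\{\rho\le\kappa s\}$ for $s>0$. Choose a smooth real $\phi$ with $\max|Z\phi|=1$, so that $|\phi(x)-\phi(y)|\le\rho(x,y)$. For smooth $f$, put

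$$F(\theta)=\langle C_se^{i\theta\phi}f,\ e^{i\theta\phi}f\rangle .$$

This function is bounded by $\|f\|^2$ on $\mathbb R$, and its Fourier transform is supported in $[-\kappa s,\kappa s]$. Bernstein's inequality gives $|F''(0)|\le\kappa^2s^2\|f\|^2$.

On smooth functions $C_s=1-\frac{s^2}2\Box+O(s^4)$, so $F''(0)=-s^2\|fZ\phi\|^2+O(s^4)$. Letting $s\to0$ gives $\|fZ\phi\|\le\kappa\|f\|$ for all smooth $f$. Hence $\kappa\ge1$.
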